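\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\E}{\mathbb E}
\newcommand{\dotle}{\mathrel{\dot\le}}
\newcommand{\Er}{E_{\mathrm r}}
\newcommand{\Esp}{E_{\mathrm{sp}}}
\newcommand{\Rcr}{R_{\mathrm{cr}}}
\DeclareMathOperator{\sinc}{sinc}

\begin{document}
\title{Optimal Convergence Exponents for R\'enyi Resolvability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Above the R\'enyi resolvability rate, the divergence between the output of a good code and a product target decays exponentially. Yu determined this rate for all orders and asked for the best exponent over all codes. We give a single-letter answer, for every order $q\in(0,\infty)$, on an interval of rates starting at the resolvability rate. It holds for channels with linearly independent rows and positive conditional information variance, and for targets generated by an input of full support. For binary-input channels the interval extends to the critical rate. The formula involves a divergence defined by complex interpolation, and it can exceed the exponent of i.i.d.\ codes even for the relative entropy. For almost every channel, without the assumption of independent rows, we find the leading term of the exponent at the resolvability rate explicitly. Higher rates remain open: a formula for all rates would determine the largest asymptotic strength of binary orthogonal arrays. The proofs combine the method of types, convex duality, and two constructions of nonnegative test functions.
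\end{abstract}

\section{Introduction}

\subsection{R\'enyi Resolvability}

Let $W$ be a channel between finite alphabets $\X$ and $\Y$, with rows $W_x$, and let $P_Y$ be a target distribution of full support. A \emph{code} of rate $R$ is a list $x^n(1),\dots,x^n(M)$ with $M\le e^{nR}$, repetitions allowed. Its output distribution is
\[
Q_{Y^n}=\frac1M\sum_{m=1}^M W^{\otimes n}(\cdot|x^n(m)).
\]
We compare it with $P_Y^{\otimes n}$ in the R\'enyi divergence $D_q(Q\|P)=\frac1{q-1}\log\sum Q^qP^{1-q}$, where $D_1=D$ is the relative entropy. Unless stated otherwise, $q\in(0,\infty)$. Put
\begin{equation}\label{eq:Rq}
s:=[q-1]^+,\qquad d(x):=D_{1+s}(W_x\|P_Y),\qquad R_q:=\min_{P:\,PW=P_Y}\E_P[d].
\end{equation}

The problem goes back to Wyner \cite{Wyner} and Han and Verd\'u \cite{HV}, and its R\'enyi version to Yu and Tan \cite{YT}. Yu \cite[Theorems 1 and 3]{Yu} found the limit of $\frac1n\min D_q(Q_{Y^n}\|P_Y^{\otimes n})$ for all orders, and completed the proof that $R_q$ is the threshold for the divergence to vanish. For $R>R_q$ that limit is zero, and the size of the optimal divergence is described instead by
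\[
E_q(R):=\lim_{n\to\infty}-\frac1n\log\min_{\text{codes}}D_q(Q_{Y^n}\|P_Y^{\otimes n}).
\]
We write $\underline E_q(R)$ and $\overline E_q(R)$ for the lower and upper limits. Finding $E_q(R)$ is the last open problem in \cite[Section V]{Yu}.

\subsection{Convergence Exponents}

For the i.i.d.\ random code, achievable exponents were given by Hayashi \cite{Hayashi}. The exact ensemble exponent was found by Parizi, Telatar and Merhav \cite{PTM} for $q=1$, by Yu and Tan \cite{YT} for $q\le2$, and by Yu \cite[Theorem 4]{Yu} for $q>2$. Yagli and Cuff \cite{YC} treated the total variation distance. Quantum analogues, again for random codebooks, appear in \cite{LQZ,CGLQ}. For $q>1$ the i.i.d.\ ensemble generally needs a rate larger than $R_q$. Codes drawn from a typical set have a positive exponent at every $R>R_q$; see \cite{YT} and \cite[Theorem 5]{Yu}.

These results bound $E_q(R)$ only from below. The closest work on arbitrary codes is that of He, Pradhan and Winter \cite{HPW}, for the total variation distance. They determine the exponent of noiseless channels at low rates, where random codes are suboptimal. For noisy channels they give a sphere-packing bound and a high-rate improvement on random coding. We know of no earlier determination of $E_q(R)$ for a general class of noisy channels.

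\subsection{Main Contributions}

\begin{enumerate}
\item We determine $E_q(R)$ on an interval of rates above $R_q$ for channels with independent rows and positive conditional information variance (Theorem \ref{thm:main}). For binary inputs this interval reaches the critical rate, as in the classical theorem on the reliability of channel coding.
\item For almost every channel we find the leading term of the exponent as $R\downarrow R_q$ (Theorem \ref{thm:local}). For $q>1$ it is strictly larger than the typical-code bounds of \cite{YT,Yu}. For $q\le1$ a spectral criterion decides, apart from its equality case, whether i.i.d.\ codes are exactly optimal near $R_q$. Both outcomes occur.
\item For the binary symmetric channel with uniform target, we give closed formulas that also cover $q<0$ and $q=\infty$ (Corollary \ref{cor:bsc}).
\end{enumerate}

The central question in the proofs is which input types a code can omit, when the weights of the other types are adjusted to hide the omission at the output. Convex duality answers this in terms of signed test functions, whereas a converse for all codes needs nonnegative ones. We show that the two classes give the same answer for small exponents, and for all exponents when the input is binary.

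Several tools are borrowed. Complex interpolation was used for random-coding bounds in soft covering in \cite{CG}, and Rosenthal's inequality in \cite{LQZ}. Polyanskiy, Suresh and Wu \cite{PSW} applied the three-lines theorem to a related deconvolution program. Testing a positive measure against squares is classical in the moment problem. Our binary-input argument rests on a theorem of Bergweiler and Eremenko \cite{BE}.

\subsection{Structure of the paper}

Section \ref{sec:results} states the results and Section \ref{sec:conclusion} lists what remains open. All proofs are in the appendices, beginning with the common lemmas in Appendix \ref{app:lemmas}.

\subsection{Notation}

Logarithms are natural. The norms $\|\cdot\|_r$ are unweighted, and $\langle v,f\rangle=\sum vf$ is bilinear. For a signed measure $\nu$ on $\X^n$ and a type $T$, we write $\nu[T]$ for the mass of the type class. A function on $\X^n$ is \emph{symmetric} if it depends only on the type. We write $a_n\dotle b_n$ if $a_n\le e^{o(n)}b_n$, and $a_n\doteq b_n$ if this holds in both directions. Thus $P^{\otimes n}[T]\doteq e^{-nD(T\|P)}$ uniformly in $T$. The letters $c,C$ denote positive constants independent of $n$. By Hoeffding's inequality, the type $T$ of $n$ independent letters satisfies
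\begin{equation}\label{eq:hoeffding}
\mathbb P\{\|T-\E T\|_1\ge t\}\le2^{|\X|}e^{-nt^2/2}.
\end{equation}

Joint distributions $Q_{XY}$ are always supported on $\{W(y|x)>0\}$. We put
\[
\imath(Q_{XY}):=\E_{Q_{XY}}\log\frac{W(Y|X)}{P_Y(Y)},\qquad
\Lambda_t(x):=\log\sum_yW(y|x)^{1+t}P_Y(y)^{-t}.
\]
Primes on $\Lambda_t$ denote derivatives in $t$. For an input distribution $Q$, let $Q^{(t)}(x,y):=Q(x)W(y|x)^{1+t}P_Y(y)^{-t}e^{-\Lambda_t(x)}$, so that $\imath(Q^{(t)})=\E_Q\Lambda_t'$. For $t\ge0$,
\begin{equation}\label{eq:gibbs}
D(Q_{Y|X}\|W|Q_X)-t\,\imath(Q_{XY})\ge-\E_{Q_X}\Lambda_t,
\end{equation}
with equality if $Q_{XY}=Q_X^{(t)}$. Finally, $\Delta:=R-R_q$.

\section{Optimal Convergence Exponents}\label{sec:results}

\subsection{An Interpolation Divergence}

\textbf{Condition 1:} $|\X|\ge2$, the rows of $W$ are linearly independent, and $P_Y=PW$ for a distribution $P$ of full support.

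Let $P_{XY}(x,y)=P(x)W(y|x)$, and let $V:=\E_P\Lambda_0''$ be the conditional information variance. Define the matrices
\[
\Pi(x,x'):=\sum_y\frac{P_{XY}(x,y)P_{XY}(x',y)}{P_Y(y)},\qquad K(x,x'):=\frac{\Pi(x,x')}{P(x)},
\]
and put $\Pi_n:=\Pi^{\otimes n}$. Under Condition 1, $\Pi$ is positive definite, and $K$ is an invertible Markov kernel, reversible with respect to $P$.

Let $\mathcal F$ be the set of bounded continuous maps from the strip $\{0\le\operatorname{Re}z\le1\}$ to $\mathbb C^{\X}$ that are analytic in the interior. For $0<\theta<1$, Calder\'on's interpolation norm between $\|v\|_1$ and $\|\Pi^{-1}v\|_\infty$ is
\[
\|v\|_{[\theta]}:=\inf_{F\in\mathcal F:\,F(\theta)=v}\Big(\sup_{y\in\mathbb R}\|F(iy)\|_1\Big)^{1-\theta}\Big(\sup_{y\in\mathbb R}\|\Pi^{-1}F(1+iy)\|_\infty\Big)^{\theta}.
\]
For a distribution $Q$ on $\X$, define the \emph{interpolation divergence}
\begin{equation}\label{eq:J}
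J(Q):=\inf_{0<\theta<1}\frac1\theta\log\|Q\|_{[\theta]}.
\end{equation}
For the identity channel, the expression under the infimum is $D_{1/(1-\theta)}(Q\|P)$, so $J(Q)=D(Q\|P)$. In general,
\begin{equation}\label{eq:Jbounds}
D(Q\|P)\le J(Q)\le\log\|\Pi^{-1}Q\|_\infty.
\end{equation}
The upper bound comes from a constant $F$, and the lower bound is part of Proposition \ref{prop:compare} below. In particular $J(P)=0$.

\subsection{Exponential Behavior}

Define
\begin{align*}
\Gamma(Q_{XY})&:=D(Q_{XY}\|P_{XY})+[R-\imath(Q_{XY})]^+-s\,[\imath(Q_{XY})-R]^+,\\
\Er(R)&:=\inf_{Q_{XY}}\max\{J(Q_X),\Gamma(Q_{XY})\},\\
\Esp(R)&:=\inf_{Q_{XY}:\,\imath(Q_{XY})>R}\max\{J(Q_X),\Gamma(Q_{XY})\},
\end{align*}
where $Q_X$ has full support in both infima. The \emph{critical rate} is
\[
\Rcr:=\inf\{R>R_q:\Er(R)<\Esp(R)\}.
\]
Our main result is proved in Appendix \ref{app:main}.

\begin{thm}[Optimal Convergence Exponent]\label{thm:main}
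Assume Condition 1. There is $E_*\in(0,\infty]$, depending only on $P_{XY}$ and equal to $\infty$ if $|\X|=2$, such that the following hold for every $q\in(0,\infty)$.
\begin{enumerate}
\item For $R>R_q$, we have $\underline E_q(R)\ge\min\{\Er(R),E_*\}$. If $\Esp(R)<E_*$, then $\overline E_q(R)\le\Esp(R)$.
\item As $R\downarrow R_q$, $\Er(R)\to0$. If $V>0$, then $\Rcr>R_q$.
\item Consequently, if $V>0$, there is $R^*>R_q$ such that the limit $E_q(R)$ exists and
\[
E_q(R)=\Er(R)\qquad\text{for all }R\in(R_q,R^*).
\]
If $|\X|=2$, one can take $R^*=\Rcr$.
\end{enumerate}
\end{thm}

\begin{rem}
The hypothesis $V>0$ holds if all entries of $W$ are positive. For binary inputs it holds unless the two rows have disjoint supports.
\end{rem}

\begin{rem}
The minimum of $\Gamma$ alone, when positive, is the i.i.d.\ exponent of \cite{PTM,YT,Yu}. The term $J$ records the gain from omitting types: a code with exponent $E$ need not use types with $J>E$.
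\end{rem}

\subsection{Rates Close to the Resolvability Rate}

We now allow dependent rows, and hence more inputs than outputs.

\textbf{Condition 2:} The minimum in \eqref{eq:Rq} is attained by a unique $P$, and the rows indexed by its support $\mathcal S$ span all rows of $W$. The channel restricted to $\mathcal S$ has $V>0$ and an irreducible kernel $K$.

A unique minimizer is a vertex, so the restricted channel satisfies Condition 1. In this subsection $K$, $V$ and $J$ refer to that channel.

\begin{rem}
Fix $q$ and alphabets of size at least two. Then Condition 2 holds for almost every pair of a channel and an input distribution generating $P_Y$. For $|\X|\le|\Y|$, positive entries and independent rows suffice. For $|\X|>|\Y|$ and positive entries, failure requires a vanishing determinant formed from the rows and $P_Y$, or a linear relation among $|\Y|+1$ rows that their values $d(x)$ also satisfy. These are nontrivial analytic equations.
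\end{rem}

Let $1,\varphi_1,\dots,\varphi_{|\mathcal S|-1}$ be a real orthonormal eigenbasis of $K$ in $L^2(P)$. The eigenvalues $\lambda_j$ of the $\varphi_j$ lie in $(0,1)$; they are the squared canonical correlations of $(X,Y)$. Put
\[
\kappa_j:=\frac{\operatorname{arcosh}(1/\lambda_j)}{\sqrt{1-\lambda_j^2}}>1,\qquad d_j:=\E_P[d\,\varphi_j].
\]
The next two results are proved in Appendices \ref{app:expansion} and \ref{app:local}.

\begin{prop}[Local Expansion]\label{prop:expansion}
If $Q=P\cdot(1+\sum_ju_j\varphi_j)$ and $u\to0$, then $J(Q)=\frac12\sum_j\kappa_ju_j^2+o(\|u\|_2^2)$.
\end{prop}

\begin{thm}[Exponent near the Resolvability Rate]\label{thm:local}
Assume Condition 2, and let $\Delta=R-R_q\downarrow0$.
\begin{enumerate}
\item Let $q>1$. If $d$ is constant on $\mathcal S$, then $E_q(R)=(q-1)\Delta$ for small $\Delta$. Otherwise both $\underline E_q(R)$ and $\overline E_q(R)$ equal
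\[
\frac{(1+o(1))\,\Delta^2}{2\sum_jd_j^2/\kappa_j}.
\]
\item Let $q\le1$. Then both $\underline E_q(R)$ and $\overline E_q(R)$ equal $(\chi+o(1))\Delta^2$, where
\begin{equation}\label{eq:chi}
\chi:=\frac12\min_u\max\Big\{\sum_j\kappa_ju_j^2,\ \sum_ju_j^2+\frac1V\Big(\big[1-\sum_jd_ju_j\big]^+\Big)^2\Big\}.
\end{equation}
\item Let $q\le1$, and let $E_{\mathrm{iid}}(R):=\max_{0\le t\le1}\{tR-\log\E_Pe^{\Lambda_t}\}$ be the i.i.d.\ exponent. For all small $\Delta$,
\begin{align*}
E_q(R)&=E_{\mathrm{iid}}(R)&&\text{if }\textstyle\sum_j(\kappa_j-1)d_j^2<V,\\
\underline E_q(R)&>E_{\mathrm{iid}}(R)&&\text{if }\textstyle\sum_j(\kappa_j-1)d_j^2>V.
\end{align*}
\end{enumerate}
\end{thm}

\begin{rem}
For $q>1$, the typical-code bounds of \cite{YT,Yu} with input $P$ are at most $P_{\min}\Delta^2/(3R_q^2)$, where $P_{\min}=\min_{\mathcal S}P$. Since $\sum_jd_j^2/\kappa_j\le\E_Pd^2\le R_q^2/P_{\min}$, Statement 1 is strictly better.
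\end{rem}

\begin{rem}
Both cases of Statement 3 occur. The first holds if $d$ is constant. For the second, take a positive $3\times3$ channel with independent rows and uniform $P$, and let $W_3$ tend to $(W_1+W_2)/2$. One $\lambda_j$ tends to zero, so $\kappa_j\to\infty$. The corresponding $|d_j|$ tends to a positive multiple of $d(1)+d(2)-2d(3)$, which is positive by strict convexity, while $V$ stays bounded.
\end{rem}

\subsection{Binary Example}

Let $W=\mathrm{BSC}(\epsilon)$ with $0<\epsilon<1/2$, let $P_Y$ be uniform, and put $\rho=1-2\epsilon$. Then $\Lambda_t=t\log2+\log(\epsilon^{1+t}+(1-\epsilon)^{1+t})$ does not depend on $x$. For $q<0$ we define $E_q$ using $|D_q|$, and keep the definitions in \eqref{eq:Rq}. The following is proved in Appendix \ref{app:bsc}.

\begin{cor}[Binary Convergence Exponents]\label{cor:bsc}
\leavevmode
\begin{enumerate}
\item For $q\in\mathbb R\setminus\{0\}$ and $R_q<R<\Rcr$,
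\[
E_q(R)=\max_{t\ge s}\{tR-\Lambda_t\},\qquad\text{where }
\Rcr=\begin{cases}\Lambda_1',&q\le2,\\(\Lambda_{q-1}-\Lambda_1)/(q-2),&q>2.\end{cases}
\]
\item We have $E_\infty(R)=R-\log(1+\rho)$ for $R$ between $\log(1+\rho)$ and the order-$2$ critical rate of $\mathrm{BSC}((1-\sqrt\rho)/2)$.
\end{enumerate}
\end{cor}

\begin{rem}[Higher rates]\label{rem:OA}
Let $0<R<\log2$, and let $t_n$ be the largest strength of a binary orthogonal array with $n$ columns and at most $e^{nR}$ rows. If $\mu$ is the codeword distribution and $\hat\mu(A)=\E_\mu(-1)^{\sum_{i\in A}x_i}$, then $e^{D_2}-1=\sum_{A\ne\emptyset}\rho^{2|A|}\hat\mu(A)^2$. Nonzero coefficients have modulus at least $e^{-nR}$, so
\[
e^{-2nR}\rho^{2t_n+2}\le\min_{\text{codes}}(e^{D_2}-1)\le2^n\rho^{2t_n+2}.
\]
Hence $\limsup_nt_n/n=\lim_{\rho\downarrow0}\overline E_2(R)/(2\log(1/\rho))$. To our knowledge the left side is unknown.
\end{rem}

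\section{Conclusion and Future Work}\label{sec:conclusion}

We have found the optimal exponent of R\'enyi resolvability for all finite positive orders on an initial interval of rates. This does not settle Yu's question in full. For three or more inputs, the constant $E_*$ is not explicit, and we do not know whether the formula persists up to $\Rcr$. For dependent rows we have only the leading term, apart from the two exact cases of Theorem \ref{thm:local}. Negative and infinite orders are treated only in the binary example. Above $\Rcr$ the problem remains open, and by Remark \ref{rem:OA} it contains the asymptotic problem for orthogonal arrays.

\appendices

\section{Useful Lemmas}\label{app:lemmas}

\subsection{Basic Lemmas}

The first lemma is a standard Gaussian-regularized sampling formula; compare \cite{Qian}. Put $\sinc t=\sin(\pi t)/(\pi t)$.

\begin{lem}[Sampling]\label{lem:sampling}
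Uniformly in $a\ge1$, $v\in\mathbb R$ and complex $|\zeta|\le1$,
\[
\sum_{k\in\mathbb Z}e^{\zeta(k-v)}\sinc(k-v)\,e^{-(k-v)^2/a}=1+O(e^{-a/2}).
\]
\end{lem}
\begin{IEEEproof}
We may assume $v\notin\mathbb Z$. The function $\frac{\sin\pi v}{(z-v)\sin\pi z}e^{\zeta(z-v)-(z-v)^2/a}$ has residue $1$ at $v$, and its residue at $k$ is minus the $k$th summand. At $z=v+t\pm ia$ its modulus is at most $Ca^{-1}e^{(2-\pi)a+|t|-t^2/a}$. Its integrals over these two lines are therefore $O(e^{(9/4-\pi)a})$. Apply the residue theorem.
\end{IEEEproof}

\begin{lem}[Positive Permanents]\label{lem:permanent}
Let $(a_{il})$ be a real $j\times N$ matrix with $|a_{il}|\le A$, where $A\ge1$, and with row sums at least $N/2$. If $j\le N/(64A^2)$, then $\sum_\sigma\prod_ia_{i\sigma(i)}>0$, the sum being over injections from rows to columns.
\end{lem}
\begin{IEEEproof}
Let $Z(I)$ be the corresponding sum for a set $I$ of rows, and let $Z_l(I)$ be its part avoiding column $l$. We show by induction that $Z(I)>0$ and $|Z_l(I)-Z(I)|\le Z(I)/(8A)$. Both sums are $1$ for $I=\emptyset$. For $i\in I$, the induction hypothesis gives
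\[
Z(I)=\sum_la_{il}Z_l(I\setminus i)\ge\Big(\frac N2-\frac N8\Big)Z(I\setminus i)\ge\frac N4Z(I\setminus i).
\]
Hence $|Z(I)-Z_l(I)|=|\sum_{i\in I}a_{il}Z_l(I\setminus i)|\le8AjZ(I)/N\le Z(I)/(8A)$.
\end{IEEEproof}

\subsection{Bounds for Codes}

This subsection applies to any channel. For a code, let $\mu$ be the codeword distribution and put $L=Q_{Y^n}/P_Y^{\otimes n}$. Let
\[
\phi_q(u)=\frac{u^q-1-q(u-1)}{q(q-1)},\qquad \phi_1(u)=u\log u-u+1,\qquad\Phi=\E_{P_Y^{\otimes n}}\phi_q(L).
\]
Then $D_q=\frac1{q-1}\log(1+q(q-1)\Phi)$ and $D_1=\Phi$. So $D_q$ and $\Phi$ are comparable whenever either is small. Put $\psi(u)=u^2$ for $|u|\le1$ and $\psi(u)=|u|^{1+s}$ otherwise. Comparison near $0$, $1$ and $\infty$ gives
\begin{equation}\label{eq:phi}
\phi_q(u)\ge c(\sqrt u-1)^2,\qquad\phi_q(u)\ge cu^{1+s}\ \ (u\ge2),\qquad\phi_q(L)\le Cn\,\psi(L-1).
\end{equation}
The factor $n$ is needed only for $q=1$, where we use $\log L\le Cn$. For any nonnegative measure $\mu$ on $\X^n$, put
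\[
\mathsf H(\mu):=\Big\|\sqrt{\mu W^{\otimes n}}-\sqrt{P_Y^{\otimes n}}\Big\|_2.
\]
By \eqref{eq:phi}, a code satisfies $\mathsf H(\mu)^2\le C\Phi$.

\begin{lem}[Moment Bound]\label{lem:moment}
If $a_1,\dots,a_M\ge0$ are i.i.d.\ and $L=\sum_ma_m$ has mean at most $4$, then $\E\psi(L-1)\le C[(\E L-1)^2+M\E\psi(a_1)]$.
\end{lem}
\begin{IEEEproof}
Since $\psi(u+v)\le C(\psi(u)+\psi(v))$, it suffices to bound $\E\psi(L-\E L)$. Put $r=1+s$. For independent centered $Z_m$, the von Bahr--Esseen inequality \cite{vBE} states that $\E|\sum Z_m|^r\le2\sum\E|Z_m|^r$ if $r\le2$. Rosenthal's inequality \cite{Rosenthal} states that $\E|\sum Z_m|^r\le C[\sum\E|Z_m|^r+(\sum\E Z_m^2)^{r/2}]$ if $r>2$.

If $r\le2$, then $\psi(u)=\min\{u^2,|u|^r\}$. Split each $a_m$ according to whether $a_m\le1$. Bound the small parts by their variance and the large parts by the first inequality.

If $r>2$, then $\psi(u)=\max\{u^2,|u|^r\}$, and we use the second inequality. With $v=M\E a_1^2$ we have $v^{r/2}\le v+v^{r-1}$, and H\"older's inequality gives $v^{r-1}\le(\E L)^{r-2}M\E a_1^r$.
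\end{IEEEproof}

The next lemma uses outputs at which a single codeword already exceeds the target. This device is standard in resolvability converses; see \cite{WH}.

\begin{lem}[Sphere Packing]\label{lem:sp}
Fix $E,\varepsilon>0$. If a code of rate $R$ has $D_q\le e^{-nE}$, then
\[
\mu[Q_X]\dotle\exp\big\{n\big[-E+D(Q_{Y|X}\|W|Q_X)+s(R-\imath(Q_{XY}))\big]\big\},
\]
uniformly over $Q_{XY}$ such that $Q_X$ is an $n$-type and $\imath(Q_{XY})\ge R+\varepsilon$.
\end{lem}
\begin{IEEEproof}
Round $Q_{XY}$ to a joint type $T_{XY}$ with the same input marginal and no larger support. If a codeword and $y^n$ have joint type $T_{XY}$, then $L(y^n)\ge e^{n(\imath(T_{XY})-R)}\ge2$ for large $n$. The transmitted codeword and the output have this joint type with probability $\doteq\mu[Q_X]e^{-nD(Q_{Y|X}\|W|Q_X)}$. Finally, $\Phi\ge c\,\E_{Q_{Y^n}}[L^s;L\ge2]$ by \eqref{eq:phi}.
\end{IEEEproof}

\subsection{Avoidable and Unavoidable Types}

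Assume Condition 1. We introduce two multi-letter versions of $J$, one signed and one nonnegative.

Let $J^-(Q)$ be the infimum of the numbers $E$ with the following property. Along some sequence $n\to\infty$, there are symmetric $f_n:\X^n\to[-1,1]$ and $n$-types $Q_n\to Q$ such that $\nu_n=\Pi_nf_n$ satisfies
\begin{equation}\label{eq:weak}
\max\{\|\nu_n\|_1,e^{-nE}\}\dotle b_n:=|\nu_n[Q_n]|.
\end{equation}

Let $J^+(Q)$ be the infimum of the numbers $E$ for which there are probability distributions $\nu_j$ on $\X^{m_j}$, with mean types tending to $Q$, such that
\begin{equation}\label{eq:strong}
\limsup_j\frac1{m_j}\log\|\Pi_{m_j}^{-1}\nu_j\|_\infty\le E.
\end{equation}
Since $\|\Pi_mf\|_1\le\|f\|_\infty$, we have $J^+\ge0$. Since $\Pi^{-1}P=1$, tensor products with copies of $P$ give
\begin{equation}\label{eq:star}
J^+\big((1-\tfrac1k)Q+\tfrac1kP\big)\le J^+(Q),\qquad k=1,2,\dots
\end{equation}

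\begin{lem}[Avoidable Types]\label{lem:avoid}
Let $B$ be a closed set of distributions on which $J^->E>0$. For large $n$ there is a distribution $\mu\le4P^{\otimes n}$, with no mass on types in $B$, such that $\bar L=\mu W^{\otimes n}/P_Y^{\otimes n}$ satisfies $\E_{P_Y^{\otimes n}}(\bar L-1)^2\le4e^{-nE}$.
\end{lem}
\begin{IEEEproof}
Let $f,g$ range over symmetric functions with values in $[-1,1]$, with $f=1$ on types in $B$. By the minimax theorem,
\[
\min_f\|\Pi_nf\|_1=\max_g\Big\{\sum_{T\in B}(\Pi_ng)[T]-\sum_{T\notin B}\big|(\Pi_ng)[T]\big|\Big\}.
\]
Suppose this exceeds $e^{-nE}$ infinitely often. For a maximizer $g$, the types in $B$ then carry absolute mass at least $\max\{\frac12\|\Pi_ng\|_1,e^{-nE}\}$. One of these polynomially many types satisfies \eqref{eq:weak}. A limit point $Q\in B$ has $J^-(Q)\le E$, a contradiction.

So for large $n$ some $f$ has $\|\Pi_nf\|_1\le e^{-nE}$. Its mean $\bar f=\langle1,\Pi_nf\rangle$ under $P^{\otimes n}$ has modulus at most $1/2$. Take $\mu=(1-f)P^{\otimes n}/(1-\bar f)$. Then
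\[
\E(\bar L-1)^2\le4\,\E\big(\E[f(X^n)|Y^n]\big)^2=4\langle f,\Pi_nf\rangle\le4e^{-nE}.
\]
\end{IEEEproof}

\begin{lem}[Unavoidable Types]\label{lem:mass}
Let $J^+(Q)<E$ and $\delta>0$. Let $\mu$ be nonnegative measures on $\X^n$ with $\mathsf H(\mu)^2\dotle e^{-nE}$. For large $n$, some type $T$ with $\|T-Q\|_2\le\delta$ has $\mu[T]\ge\frac12P^{\otimes n}[T]$.
\end{lem}
\begin{IEEEproof}
Choose $E'<E$ and a distribution $\nu$ on some $\X^m$, with mean type within $\delta/2$ of $Q$ and $\|\Pi_m^{-1}\nu\|_\infty\le e^{mE'}$. Take $\lfloor n/m\rfloor$ independent copies of $\nu$, pad with copies of $P$, and symmetrize. The resulting distribution $\nu_n$ has $\|\Pi_n^{-1}\nu_n\|_\infty\le e^{nE'}$.

Put $w(T)=1-\|T-Q\|_2^2/\delta^2$, so that $\E_{\nu_n}w\ge3/4-o(1)$. Let $f=\Pi_n^{-1}(w\nu_n)$. Multiplication by $1\{x_i=a\}$, conjugated by $\Pi_n$, acts on one coordinate, so its norm on $\ell^\infty$ is bounded independently of $n$. Since $w$ is a fixed quadratic polynomial in averages of these indicators, $\|f\|_\infty\le Ce^{nE'}$. Hence $g(y^n)=\E[f(X^n)|Y^n=y^n]$ satisfies
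\[
\|g\|_\infty\le Ce^{nE'},\qquad\E g^2=\langle f,w\nu_n\rangle\le Ce^{nE'},\qquad\E[g(Y^n)|X^n]=\frac{w\nu_n}{P^{\otimes n}}(X^n).
\]
Put $L=\mu W^{\otimes n}/P_Y^{\otimes n}$. From $L-1=2(\sqrt L-1)+(\sqrt L-1)^2$ we get
\[
|\E[g(L-1)]|\le2(\E g^2)^{1/2}\,\mathsf H(\mu)+\|g\|_\infty\mathsf H(\mu)^2\to0.
\]
Since $\E g=\E_{\nu_n}w$, it follows that
\[
\sum_T\nu_n[T]\,w(T)\,\frac{\mu[T]}{P^{\otimes n}[T]}=\E[gL]\ge\frac34-o(1).
\]
The claim follows because $w\le1$, and $w<0$ outside the $\delta$-ball.
\end{IEEEproof}

The next proposition links these two lemmas to each other and to \eqref{eq:J}.

\begin{prop}[Comparison]\label{prop:compare}
Assume Condition 1.
\begin{enumerate}
\item $D(Q\|P)\le J^-(Q)\le J(Q)$ for every $Q$.
\item $J(Q)\le J^+(Q)$ if $Q$ has full support.
\item There is $E_*>0$, depending only on $P_{XY}$, such that $J^+(Q)\le J^-(Q)$ whenever $J^-(Q)<E_*$. If $|\X|=2$, one can take $E_*=\infty$.
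\end{enumerate}
\end{prop}

\section{Proof of Proposition \ref{prop:compare}}

\subsection{Statement 1}

The first inequality follows from $|\nu_n|\le P^{\otimes n}$ in \eqref{eq:weak}.

Let $E>J(Q)$. Choose $\theta$ and $F$ that witness this, and multiply $F$ by $e^{t(z-\theta)}$ for a suitable real $t$. We obtain $F(\theta)=Q$, $\sup_y\|F(iy)\|_1=a<1$ and $\sup_y\|\Pi^{-1}F(1+iy)\|_\infty\le e^E$. By Cauchy's formula,
\[
Q^{\otimes n}=\frac1{2\pi i}\Big(\int_{1-i\infty}^{1+i\infty}-\int_{-i\infty}^{i\infty}\Big)F(z)^{\otimes n}\,\frac{e^{(z-\theta)^2}}{z-\theta}\,\mathrm dz.
\]
Let $\nu_n$ be the real part of the first term. It is symmetric, $\|\Pi_n^{-1}\nu_n\|_\infty\le Ce^{nE}$, and $\|\nu_n-Q^{\otimes n}\|_1\le Ca^n$. After division by $Ce^{nE}$, it satisfies \eqref{eq:weak} at a most probable type of $Q^{\otimes n}$. So $J^-(Q)\le E$.

\subsection{Statement 2}

Suppose that $G\in\mathcal F$ satisfies $G(\theta)>0$, $\|G(iy)\|_\infty\le1$ and $\|\Pi G(1+iy)\|_1\le e^b$ for all $y$. For a distribution $\nu$ on $\X^m$, the three-lines theorem gives
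\[
\langle\nu,G(\theta)^{\otimes m}\rangle\le\big(e^{mb}\|\Pi_m^{-1}\nu\|_\infty\big)^\theta.
\]
By Jensen's inequality and the definition of $J^+$,
\begin{equation}\label{eq:dual}
\E_Q\log G(\theta)\le\theta\,(J^+(Q)+b).
\end{equation}

Choose $f$ of dual norm one with $\langle Q,f\rangle=\|Q\|_{[\theta]}$. We may take $f$ real, since the norm is invariant under conjugation. We have $\|v\|_1\le\|v\|_{[\theta]}\le C^\theta\|v\|_1$, so $\|f\|_\infty\le C^\theta$ and $\E_Qf\ge1$. As $Q$ has full support, $f=1+O(\theta)$ when $\theta\downarrow0$.

Calder\'on's duality theorem \cite[Corollary 4.5.2]{BL} states, in finite dimension, that the dual of an interpolation norm is the interpolation of the dual norms. Here these are $\|f\|_\infty$ and $\|\Pi f\|_1$. So for each $\eta>0$ there is $G$ as above with $G(\theta)=f/(1+\eta)$ and $b=0$. By \eqref{eq:dual},
\[
\theta J(Q)\le\log\E_Qf=\E_Q\log f+O(\theta^2)\le\theta J^+(Q)+O(\theta^2).
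\]
Divide by $\theta$ and let $\theta\downarrow0$.

\subsection{Statement 3 for Binary Inputs}

We use the following lemma here and in the next subsection.

\begin{lem}[Tilting]\label{lem:tilt}
Let distributions $\nu_j$ satisfy \eqref{eq:strong}, and put $\omega_j(\xi)=\frac1{m_j}\log\E_{\nu_j}e^{m_j\langle T-Q,\xi\rangle}$, where $T$ is the type. If $\liminf_j\omega_j(\xi)\ge0$ for every $\xi\in\mathbb R^\X$, then $J^+(Q)\le E$.
\end{lem}
\begin{IEEEproof}
The $\omega_j$ are uniformly Lipschitz and vanish at $0$. Let $\xi_j$ minimize $\omega_j(\xi)+\|\xi\|_2^2/2$. Then $\omega_j(\xi_j)\le-\|\xi_j\|_2^2/2$, so the $\xi_j$ are bounded and their only limit point is $0$. Tilt $\nu_j$ by $(e^{\xi_j})^{\otimes m_j}$ and normalize. The new mean type is $Q+\nabla\omega_j(\xi_j)=Q-\xi_j$. The norm in \eqref{eq:strong} grows by at most the factor
\[
\big(e^{\|\xi_j\|_\infty}\|\Pi^{-1}\operatorname{diag}(e^{\xi_j})\Pi\|_{\infty\to\infty}\big)^{m_j}=(1+o(1))^{m_j}.
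\]
\end{IEEEproof}

Let $\X=\{0,1\}$ and $\alpha=Q(1)$, and suppose that \eqref{eq:weak} holds. For $z\in\mathbb C$ put
\[
\Psi(z):=\min\big\{\log^+|z|,\ E+\log\|\Pi(1,z)^{\mathsf T}\|_1\big\}.
\]
Since $\Pi$ is invertible, $\Psi-\log^+|z|$ is continuous and has a finite limit at infinity. So $\Psi$ has a largest subharmonic minorant $U$. It satisfies $U=\log^+|z|+O(1)$ and $U(\bar z)=U(z)$.

We claim that $U(z)\le U(|z|)$, by the classical polarization argument. Let $\sigma$ be the reflection in a line through $0$ other than the real axis, and let $H$ be the side containing $1$. As $\Pi$ has nonnegative entries, $\Psi$ is nondecreasing in $\operatorname{Re}z$ on each circle about $0$. Hence $\Psi\circ\sigma\le\Psi$ on $H$. Consider the function equal to $\max\{U,U\circ\sigma\}$ on $H$ and to $U$ elsewhere. It is upper semicontinuous and subharmonic off the line. It satisfies the submean inequality on the line, since it equals $U$ there and dominates $U$ everywhere. Being a subharmonic minorant of $\Psi$, it equals $U$. So $U(\sigma r)\le U(r)$ for $r>0$, which proves the claim.

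The polynomial $g_n(z)=\langle\nu_n,(1,z)^{\otimes n}\rangle$ is bounded in modulus both by $\|\nu_n\|_1\max\{1,|z|\}^n$ and by $\|\Pi(1,z)^{\mathsf T}\|_1^n$. By \eqref{eq:weak}, $\frac1n\log(|g_n|/b_n)$ is at most $\Psi+o(1)$ uniformly, and hence at most $U+o(1)$. Cauchy's estimate gives $\max_{|z|=r}|g_n|\ge b_nr^{nQ_n(1)}$. Together with $\Psi(1)\le0$, this yields
\begin{equation}\label{eq:U}
U(r)\ge\alpha\log r\quad(r>0),\qquad U(1)=0.
\end{equation}

Bergweiler and Eremenko \cite[Theorem 1 and Appendix]{BE} prove the following. If $U$ is subharmonic on $\mathbb C$, $U=\log^+|z|+O(1)$ and $U(\bar z)=U(z)\le U(|z|)$, then there are polynomials $G_j$ with positive coefficients and degrees $m_j$ such that $U_j=\frac1{m_j}\log|G_j|$ tends to $U$ in distributions and pointwise on $(0,\infty)$. Taking powers, we may assume $m_j\to\infty$. By Hartogs' lemma \cite[Theorem B]{BE}, $U_j\le\Psi+o(1)$ uniformly on compact sets. The maximum principle for $U_j-\log|z|$ outside a large disc makes this uniform on $\mathbb C$.

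Let $\tilde\nu_j$ be the symmetric distribution on $\{0,1\}^{m_j}$ whose weight has generating function $G_j/G_j(1)$, and put $\tilde f_j=\Pi_{m_j}^{-1}\tilde\nu_j$. Since $U_j(1)\to0$, homogeneity and continuity give
\[
|\langle\tilde f_j,w^{\otimes m_j}\rangle|\le e^{m_j(E+o(1))}\|w\|_1^{m_j}\qquad(w\in\mathbb C^2).
\]
For a type $T$, Cauchy's estimate on the torus $|w|=T$ bounds $|\tilde f_j(T)|\,T^{\otimes m_j}[T]$ by $e^{m_j(E+o(1))}$. As $T^{\otimes m}[T]\ge1/(m+1)$, the $\tilde\nu_j$ satisfy \eqref{eq:strong}. Lemma \ref{lem:tilt} applies by \eqref{eq:U}, and gives $J^+(Q)\le E$.

\subsection{Statement 3 for General Inputs}

Suppose that \eqref{eq:weak} holds with $E<E_*$, where $E_*$ is fixed in Step 4. We extend the density of $\nu_n$ to half-integer letter counts and square it, which gives a nonnegative density at length $N=2n$. All constants depend only on $P_{XY}$.

Choose one reference letter in each communicating class of $K$, and let $\X'$ be the set of other letters. A \emph{slice} is the set of sequences with prescribed numbers of letters in each class. The kernel $K^{\otimes n}$ preserves slices, so we may set $f_n=0$ off the slice of $Q_n$ without affecting \eqref{eq:weak}. All functions below live on this slice or on the doubled slice in $\X^N$, and vanish elsewhere. On a slice, the count vector $k=nT$ is determined by its part $k'$ indexed by $\X'$. We write $\|\cdot\|$ for the $L^1$ norm under $P^{\otimes n}$ or $P^{\otimes N}$.

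\emph{Step 1: Low frequencies.} Let $p$ range over $[-\pi,\pi]^{\X'}$, extended by zero to the reference letters. Fourier inversion on the slice gives $f_n(k)=\int e^{i\langle k,p\rangle}\hat f(p)\,\mathrm dp$, with $\int|\hat f|\dotle1$. Hence
\[
K^{\otimes n}f_n(k)=\int\prod_a(Ke^{ip})(a)^{k_a}\,\hat f(p)\,\mathrm dp.
\]
Since $K$ has a positive diagonal, $\E_P|Ke^{ip}|=1$ forces $e^{ip}$ to be constant on each class, that is, $p=0$. Fix a small constant $\varrho>0$, subject to conditions in Steps 2 and 3. For $\|p\|_2\le\varrho$ put $\ell(p)=\log Ke^{ip}$, and for real $k$ define
\[
h(k):=\int_{\|p\|_2\le\varrho}e^{\langle k,\ell(p)\rangle}\hat f(p)\,\mathrm dp.
\]
The function $h$ is real, by the symmetry $p\mapsto-p$. Since $\operatorname{Re}\ell\le0$, we have $|h(k)|\dotle1$ for $k\ge0$. The omitted frequencies give
\begin{equation}\label{eq:low}
\|h-K^{\otimes n}f_n\|\dotle e^{-cn}.
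\end{equation}

\emph{Step 2: Values between types.} We claim that, uniformly over distributions $u$ with the same class probabilities as $Q_n$,
\begin{equation}\label{eq:between}
|h(nu)|\,e^{-nD(u\|P)}\dotle\|h\|+e^{-cn}.
\end{equation}
Outside a fixed small neighborhood of $P$ this follows from $|h|\dotle1$. Inside it we have $u\ge P/2$. Put $\xi=\log(u/P)$ and $\tilde h(k)=h(k)e^{-\langle k,\xi\rangle}$, so that the left side of \eqref{eq:between} is $|\tilde h(nu)|$. For real $k$ with the prescribed class sums,
\[
\tilde h(k)=\int_{\|p\|_2\le\varrho}e^{\langle nu,\ell(p)-\xi\rangle}\prod_{a\in\X'}e^{\zeta_a(k_a-nu_a)}\,\hat f(p)\,\mathrm dp,
\]
where $\zeta_a$ is the value of $\ell(p)-\xi$ at $a$ minus its value at the reference letter of $a$. The first factor has modulus at most one. If $\varrho$ and the neighborhood are small, then $|\zeta_a|\le1$. For a large constant $\gamma$, Lemma \ref{lem:sampling} in each coordinate gives
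\[
|\tilde h(nu)|\dotle\sum_{k'\in\mathbb Z^{\X'}}|\tilde h(k)|\,e^{-\gamma\|k'-nu'\|_2^2/n}+e^{-n/(2\gamma)}.
\]
If $k=nT$ for a type $T$, then
\[
|\tilde h(k)|=|h(k)|e^{-nD(T\|P)}e^{nD(T\|u)}\dotle\|h\|\,e^{C\|k'-nu'\|_2^2/n}.
\]
These terms contribute $\dotle\|h\|$ once $\gamma\ge C$. Every other $k$ has a negative entry, so $\|k'-nu'\|_2\ge cn$. For such $k$ we have $|\tilde h(k)|\dotle e^{\|k'-nu'\|_1}$, so their total contribution is exponentially small for large $\gamma$. This proves \eqref{eq:between}.

\emph{Step 3: Squaring.} Put $w_{p,\tilde p}=K^{-1}\exp\{(\ell(p)+\ell(\tilde p))/2\}\in\mathbb C^\X$. On the doubled slice define the real function
\[
g:=\iint_{\|p\|_2,\|\tilde p\|_2\le\varrho}w_{p,\tilde p}^{\otimes N}\,\hat f(p)\hat f(\tilde p)\,\mathrm dp\,\mathrm d\tilde p.
\]
Then $K^{\otimes N}g(k)=h(k/2)^2\ge0$.

To bound $g$, write $p=\bar p+v$ and $\tilde p=\bar p-v$, and let $\beta(\bar p,v)=\log|w_{p,\tilde p}|\in\mathbb R^\X$. This is smooth near the origin and even in $v$. It vanishes at $v=0$ because $w_{p,p}=e^{ip}$. Thus $\|\beta\|_\infty\le C\|v\|_2^2$. At $\bar p=0$,
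\[
w_{v,-v}=K^{-1}|Ke^{iv}|=1-\tfrac12K^{-1}\big(K(v^2)-(Kv)^2\big)+O(\|v\|_2^4).
\]
Since $PK^{-1}=P$, it follows that
\[
\E_P\beta(\bar p,v)=-\tfrac12\E_P[K(v^2)-(Kv)^2]+O(\varrho\|v\|_2^2).
\]
The expectation on the right is a sum of variances. It vanishes only if $v$ is constant on each class, that is, $v=0$. So $\E_P\beta\le-c\|v\|_2^2$ for small $\varrho$. Hence there is $r>0$, independent of small $\varrho$, such that $\E_T\beta\le0$ whenever $\|T-P\|_1\le r$. Decrease $\varrho$ so that also $\|\beta\|_\infty\le r^2/16$. With $A_n=(\int|\hat f|)^2\dotle1$, we obtain
\[
|g|\le A_n\ \text{ if }\|T-P\|_1\le r,\qquad|g|\le A_ne^{Nr^2/16}\ \text{ everywhere}.
\]

\emph{Step 4: Truncation.} Choose $c_0>0$ with $c_0\|v\|_1\le\|vK\|_1\le\|v\|_1$ for all row vectors $v$. On the doubled slice put
\[
\tilde g:=g\,1\{\|T-P\|_1\le r\}+2A_n\,1\{\|T-P\|_1\ge c_0r/4\}+2^{|\X|}A_ne^{-Nr^2/16}.
\]
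Then $\|\tilde g\|_\infty\dotle1$, and \eqref{eq:hoeffding} gives $\|\tilde g-g\|\dotle e^{-cN}$.

We check that $K^{\otimes N}\tilde g\ge0$ for large $n$. From a sequence of type $T$, the kernel produces a type $T'$ with mean $TK$. If $\|T-P\|_1\le r/2$, then $\mathbb P\{\|T'-P\|_1>r\}\le2^{|\X|}e^{-Nr^2/8}$, so the last term of $\tilde g$ compensates for the truncation of $g$. If $\|T-P\|_1>r/2$, then $\|T'-P\|_1\ge c_0r/4$ with probability at least $1/2$. The second term then contributes at least $A_n$, and the first at least $-A_n$.

Let $E_*$ be the smallest of the constants $c$ in \eqref{eq:low}, \eqref{eq:between} and the bound on $\|\tilde g-g\|$. By \eqref{eq:weak} and \eqref{eq:low},
\[
\|h\|\doteq|h(nQ_n)|e^{-nD(Q_n\|P)}\doteq b_n.
\]
For every $N$-type $u$ in the slice, $(\Pi_Ng)[u]\doteq(h(nu)e^{-nD(u\|P)})^2$. So \eqref{eq:between} gives $\|\Pi_Ng\|_1\doteq(\Pi_Ng)[Q_n]\doteq b_n^2$. The same relations hold for the nonnegative measure $\Pi_N\tilde g$, because $E<E_*$. After normalization, this measure satisfies \eqref{eq:strong} and gives mass $e^{-o(n)}$ to the type $Q_n$. Lemma \ref{lem:tilt} yields $J^+(Q)\le E$.

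\section{Proof of Theorem \ref{thm:main}}\label{app:main}

Take $E_*$ from Proposition \ref{prop:compare}. Statement 3 follows from Statements 1 and 2.

\subsection{Lower Bound in Statement 1}

Fix $0<E<\min\{\Er(R),E_*\}$. Let $B$ be the compact set of input marginals of those $Q_{XY}$ with $\Gamma(Q_{XY})\le E$. We claim that $J^->E$ on $B$. Otherwise some such $Q_{XY}$ has $J^+(Q_X)\le E$, by Proposition \ref{prop:compare}. By that proposition and \eqref{eq:star}, the input marginal of $(1-\frac1k)Q_{XY}+\frac1kP_{XY}$ has $J\le E$. Letting $k\to\infty$ gives $\Er(R)\le E$, a contradiction.

Draw $M=\lfloor e^{nR}\rfloor$ codewords independently from the distribution $\mu$ of Lemma \ref{lem:avoid}. Put $a(x^n,y^n)=W^{\otimes n}(y^n|x^n)/(MP_Y^{\otimes n}(y^n))$. By \eqref{eq:phi} and Lemma \ref{lem:moment}, applied for each $y^n$,
\[
\E\Phi\dotle e^{-nE}+\sum_{x^n,y^n:\,a>0}\mu(x^n)W^{\otimes n}(y^n|x^n)\frac{\psi(a)}a.
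\]
Here $\psi(a)/a$ equals $a$ if $a\le1$ and $a^s$ otherwise. On a joint type $T_{XY}$ we have $a=e^{n\imath(T_{XY})}/M$. Since $\mu\le4P^{\otimes n}$, that type contributes $\dotle e^{-n\Gamma(T_{XY})}$. Only types with $T_X\notin B$ occur, and they have $\Gamma>E$. Hence some code has $D_q\dotle e^{-nE}$.

\subsection{Upper Bound in Statement 1}

Let $\Esp(R)<E<E_*$. Choose $Q_{XY}$ with $\imath(Q_{XY})>R$, $J(Q_X)<E$ and $\Gamma(Q_{XY})<E$. By Proposition \ref{prop:compare}, $J^+(Q_X)<E$.

Suppose that there are codes with $D_q\le e^{-nE}$ for infinitely many $n$. Lemma \ref{lem:mass}, with $\delta$ tending to zero slowly, gives types $T_n\to Q_X$ with $e^{-nD(Q_X\|P)}\dotle\mu[T_n]$. Lemma \ref{lem:sp}, applied to $T_nQ_{Y|X}$, then gives $E\le\Gamma(Q_{XY})$. This is a contradiction.

\subsection{Statement 2}

By convexity of $\Lambda_t$, we have $\imath(P^{(s)})\ge R_q$. So \eqref{eq:gibbs} gives $\Gamma(P^{(s)})=0$ at $R=R_q$. Since $J(P)=0$, we get $\Er(R)\le\max\{1,s\}\Delta$. Now assume $V>0$.

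If $s>0$, then $R_q>\imath(P_{XY})$. On $\{\imath\le R\}$, the function $\Gamma$ is therefore at least the positive constant $\min_{Q_{XY}}\{D(Q_{XY}\|P_{XY})+[R_q-\imath(Q_{XY})]^+\}$. For small $\Delta$ this region does not affect $\Er(R)$, so $\Er(R)=\Esp(R)$.

Let $s=0$ and let $\Delta$ be small. By \eqref{eq:Jbounds}, only $Q_X$ close to $P$ affect $\Er(R)$. They satisfy $\imath(Q_X^{(1)})>R$, because $V>0$. If $\imath(Q_{XY})\le R$, move $Q_{XY}$ along the segment toward $Q_X^{(1)}$. The input marginal stays fixed. The convex function $D(\cdot\|P_{XY})+R-\imath$ does not increase, since by \eqref{eq:gibbs} it is minimal at the endpoint. It equals $\Gamma$ until $\imath$ reaches $R$, and the points just beyond are feasible for $\Esp(R)$. Again $\Er(R)=\Esp(R)$.

\section{Proof of Proposition \ref{prop:expansion}}\label{app:expansion}

By \eqref{eq:Jbounds} and Proposition \ref{prop:compare}, $J=J^+$ near $P$. Define $\beta_j>0$ by $\lambda_j\cosh\beta_j=1$, so that $\kappa_j=\beta_j\coth\beta_j$. For a small real vector $a$, put $G=e^{\xi-b}$, where
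\[
\xi(z)=\sum_ja_j\sinh(\beta_jz)\varphi_j,\qquad b(z)=\frac14\sum_ja_j^2\tanh\beta_j\sinh(2\beta_jz).
\]
Then $G\in\mathcal F$ and $|G(iy)|=1$. At $z=1+iy$, Taylor expansion gives, uniformly in $y$,
\begin{align*}
\log\E_P|Ke^\xi|&=\tfrac12\operatorname{Re}\E_P\xi^2+\tfrac12\E_P(K\operatorname{Im}\xi)^2+O(\|a\|_2^3)\\
&=\tfrac12\sum_ja_j^2\sinh^2\beta_j\cos(2\beta_jy)+O(\|a\|_2^3).
\end{align*}
The main term is $\operatorname{Re}b(1+iy)$. Hence $\log\|\Pi G(1+iy)\|_1=O(\|a\|_2^3)$.

For the lower bound, divide \eqref{eq:dual} by $\theta$ and let $\theta\downarrow0$:
\[
J^+(Q)\ge\sum_j\beta_j\big(a_ju_j-\tfrac12a_j^2\tanh\beta_j\big)-O(\|a\|_2^3).
\]
The choice $a_j=u_j\coth\beta_j$ gives $\frac12\sum_j\kappa_ju_j^2-O(\|u\|_2^3)$.

For the upper bound, fix $\theta$ and let $f=\Pi^{-1}Q=1+\sum_ju_j\cosh\beta_j\,\varphi_j$. Choose $a_j=\E_P[\varphi_j\log f]/\sinh(\beta_j(1-\theta))$. Then $f=e^\omega G(1-\theta)$, where
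\[
\omega=\E_P\log f+b(1-\theta)=\frac12\sum_ju_j^2\cosh^2\beta_j\big[\tanh\beta_j\coth(\beta_j(1-\theta))-1\big]+O(\|u\|_2^3).
\]
The map $F(z)=e^\omega\Pi G(1-z)$ shows that $\theta J(Q)\le\omega+O(\|u\|_2^3)$. As $\theta\downarrow0$, the coefficient of $u_j^2$ in $\omega/\theta$ tends to $\kappa_j/2$. Let first $u\to0$ and then $\theta\downarrow0$.

\section{Proof of Theorem \ref{thm:local}}\label{app:local}

Write $Q_u=P\cdot(1+\Delta\sum_ju_j\varphi_j)$ and $d\cdot u=\sum_jd_ju_j$. For bounded $u$,
\[
\E_{Q_u}d=R_q+\Delta\,d\cdot u,\qquad D(Q_u\|P)=\tfrac12\Delta^2\|u\|_2^2+o(\Delta^2).
\]
For $s>0$ and $d$ nonconstant on $\mathcal S$, put
\[
\chi:=\min\Big\{\frac12\sum_j\kappa_ju_j^2:\ d\cdot u\ge1\Big\}=\Big(2\sum_jd_j^2/\kappa_j\Big)^{-1}.
\]

\subsection{Lower Bounds}

Use only letters of $\mathcal S$ and apply Theorem \ref{thm:main}. By \eqref{eq:Jbounds}, any $Q_{XY}$ with objective value $O(\Delta^2)$ in $\Er(R)$ has $Q_X=Q_u$ with $u$ bounded.

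Let $s>0$. As shown in Appendix \ref{app:main}, only $\imath(Q_{XY})>R$ matters, and then $\Gamma\ge s(R-\E_{Q_X}d)$ by \eqref{eq:gibbs}. If $d$ is constant, this equals $s\Delta$. Otherwise $\Gamma\le O(\Delta^2)$ forces $d\cdot u\ge1-O(\Delta)$, and Proposition \ref{prop:expansion} gives $\Er(R)\ge(\chi-o(1))\Delta^2$.

Let $s=0$. For $t\in[0,1]$, \eqref{eq:gibbs} gives
\[
\Gamma(Q_{XY})\ge D(Q_X\|P)+tR-\E_{Q_X}\Lambda_t\ge tR-\log\E_Pe^{\Lambda_t}.
\]
Thus $\Er\ge E_{\mathrm{iid}}$. Taking $t=\Delta[1-d\cdot u]^+/V$ in the first inequality gives $\Er(R)\ge(\chi-o(1))\Delta^2$.

Put $V_0=V+\sum_jd_j^2$. Taylor expansion gives $E_{\mathrm{iid}}(R)\sim\Delta^2/(2V_0)$, with maximizer $t^*\sim\Delta/V_0$. The second expression inside the maximum in \eqref{eq:chi} has minimum $1/V_0$, attained only at $u_j=d_j/V_0$. There the first expression equals $\sum_j\kappa_jd_j^2/V_0^2$. So $\chi>1/(2V_0)$ if $\sum_j(\kappa_j-1)d_j^2>V$, which proves the second case of Statement 3.

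\subsection{Upper Bounds}

Write $W_x=\sum_{a\in\mathcal S}\alpha_x(a)W_a$, where $\alpha_x$ is a signed measure of total mass one. For $x\notin\mathcal S$, a small perturbation of $P$ in the direction $\delta_x-\alpha_x$ is feasible in \eqref{eq:Rq}. By uniqueness,
\begin{equation}\label{eq:strict}
d(x)>\langle\alpha_x,d\rangle\qquad(x\notin\mathcal S).
\end{equation}
We choose small positive constants $\eta$, $t_0$ and $\tau$, in this order. Then we let $\Delta$ and $E>0$ be sufficiently small, and suppose that there are codes with $D_q\le e^{-nE}$ for infinitely many $n$. The aim is to turn these codes into nonnegative measures on $\mathcal S^n$.

\emph{Step 1: Distant types.} By uniqueness and compactness, there is $\delta>0$ such that $\|T-P\|_1>\tau$ implies $\E_Td\ge R_q+2\delta$ or $\|TW-P_Y\|_1\ge2\delta$. In the first case, Lemma \ref{lem:sp} for $T^{(s)}$ gives $\mu[T]\dotle e^{-nE}$. In the second, let $A$ be the set of outputs whose type is at least $\delta$ from $P_Y$. By \eqref{eq:hoeffding},
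\[
\tfrac12\mu[T]\le Q_{Y^n}(A)\le2P_Y^{\otimes n}(A)+2\mathsf H(\mu)^2\dotle e^{-nE}.
\]
Let $\mu_0$ be the restriction of $\mu$ to the \emph{near} types, those with $\|T-P\|_1\le\tau$. Since $|\mathsf H(\mu)-\mathsf H(\mu_0)|\le\|\mu-\mu_0\|_1^{1/2}$, we have $\mathsf H(\mu_0)^2\dotle e^{-nE}$.

\emph{Step 2: Near types.} Let $s>0$. Since $V>0$, near types have $\E_T\Lambda_s'-R$ bounded below by a positive constant. Lemma \ref{lem:sp} gives $\mu[T]\dotle e^{n(-E+sR-s\E_Td)}$. If $d$ is constant on $\mathcal S$, then $d\ge R_q$ on $\X$ by \eqref{eq:strict}. Summing over $T$ gives $E\le s\Delta$, which settles that case. In general, put $\ell_t=td$. Since $\mu[T]\le\mu[T]^{t/s}$ for $t\le t_0\le s$,
\begin{equation}\label{eq:near1}
\mu[T]\dotle e^{n(tR-\E_T\ell_t)}\qquad(0\le t\le t_0).
\end{equation}

Let $s=0$, and put $\ell_t=\Lambda_t$. Near types have $\E_T\Lambda_{t_0}'-R$ bounded below by a positive constant. Apply Lemma \ref{lem:sp} to $T^{(t)}$, with the least $t\ge0$ such that $\E_T\Lambda_t'\ge R+\varepsilon$. Letting $\varepsilon\downarrow0$ gives
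\begin{equation}\label{eq:near0}
\mu[T]\dotle\max_{0\le t\le t_0}e^{n(-E+tR-\E_T\ell_t)}.
\end{equation}

\emph{Step 3: Removing the other letters.} Define a signed kernel from $\X$ to $\mathcal S$ by $\Sigma_x=(1-\eta)\alpha_x+\eta P$. For $x^n$ of near type $T$, let $\pi_T$ be the symmetrization of $\bigotimes_i\Sigma_{x_i}$. We claim that its negative part has mass at most $e^{-cn}$, where $c>0$ depends on $\eta$ but not on small $\tau$.

Expand the product by choosing the factor $P$ with probability $\eta$ at each position. Suppose this is chosen $m$ times. Of the remaining factors, all but $j\le\tau n$ are point masses; call the exceptions $\alpha^1,\dots,\alpha^j$. Symmetrize over these $m+j$ positions first. The resulting density with respect to $P^{\otimes(m+j)}$, at a sequence $z$, is the average of $\prod_i(\alpha^i/P)(z_{\sigma(i)})$ over injections $\sigma$. Its modulus is at most $A_0^{\tau n}$, where $A_0=\max_{x,a}|\alpha_x(a)|/P(a)$. Take $\tau\le\eta/(128A_0^2)$. By Lemma \ref{lem:permanent}, the density is positive if $m\ge\eta n/2$ and the type of $z$ is within $1/(2A_0)$ of $P$. The complementary event has probability at most $e^{-2cn}$ for large $n$. Taking $A_0^\tau\le e^c$ proves the claim.

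The output of $\sum_T\mu_0[T]\pi_T$ is obtained from that of $\mu_0$ by resampling each letter from $P_Y$ with probability $\eta$ and permuting at random. These operations preserve $P_Y^{\otimes n}$ and contract the Hellinger distance. By the claim, the nonnegative measure $\mu_1=\sum_T\mu_0[T]\pi_T^+$ on $\mathcal S^n$ therefore has $\mathsf H(\mu_1)^2\dotle e^{-nE}$.

\emph{Step 4: Comparing masses.} On $\mathcal S$ put
\[
g_t:=\frac{e^{\ell_t}-\eta\,\E_Pe^{\ell_t}}{1-\eta}.
\]
For $0\le t\le t_0$, the function $g_t$ is close to $1$, and \eqref{eq:strict} gives $\Sigma g_t(x)=\langle\alpha_x,e^{\ell_t}\rangle\le e^{\ell_t(x)}$ for all $x\in\X$. We have $\langle\pi_T,g_t^{\otimes n}\rangle=e^{n\E_T\log\Sigma g_t}$, and the negative part of $\pi_T$ contributes negligibly when $t_0$ is small. So every type $T'$ on $\mathcal S$ satisfies
\[
\pi_T^+[T']\le2\exp\{n(\E_T\ell_t-\E_{T'}\log g_t)\}.
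\]
Multiply by \eqref{eq:near1} or \eqref{eq:near0}, using the maximizing $t$ in the latter, and sum over $T$. Compare the result with Lemma \ref{lem:mass} for $\mu_1$, and let the radius in that lemma tend to zero. For every $Q$ on $\mathcal S$ with $J^+(Q)<E$, we obtain
\begin{align}
0&\le D(Q\|P)+tR-\E_Q\log g_t\quad(0\le t\le t_0)&&\text{if }s>0,\label{eq:final1}\\
E&\le D(Q\|P)+\max_{0\le t\le t_0}\{tR-\E_Q\log g_t\}&&\text{if }s=0.\label{eq:final0}
\end{align}

\emph{Step 5: Evaluation.} At $t=0$, the function $\log g_t$ vanishes and has derivative $R_q+(d-R_q)/(1-\eta)$. For $Q$ close to $P$ and $t\le t_0$,
\begin{equation}\label{eq:second}
\partial_t^2\,\E_Q\log g_t=V\,1\{s=0\}+O(\eta).
\end{equation}
Recall that $J^+=J$ near $P$. Fix $\chi'>\chi$ before choosing $\eta$, and take $E=\chi'\Delta^2$.

If $s>0$, choose $u$ with $d\cdot u>1$ and $\frac12\sum_j\kappa_ju_j^2<\chi'$. For $Q=Q_u$ and $t=\Delta/\sqrt\eta$, \eqref{eq:final1} gives $0\le O(1)-(d\cdot u-1)/\sqrt\eta$, which is false for small $\eta$. If $s=0$, let $u$ attain the minimum in \eqref{eq:chi}. Then \eqref{eq:final0} for $Q_u$ gives $\chi'\le\chi+O(\eta)+o(1)$, which is again false. This proves Statements 1 and 2.

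Finally, let $s=0$ and $\sum_j\kappa_jd_j^2<V_0$. Take $Q=Pg_{t^*}/\E_Pg_{t^*}$. By Proposition \ref{prop:expansion},
\[
J^+(Q)=\frac{(t^*)^2}{2(1-\eta)^2}\sum_j\kappa_jd_j^2+o(\Delta^2)<E_{\mathrm{iid}}(R)
\]
for small $\eta$ and $\Delta$. The function maximized in \eqref{eq:final0} is concave by \eqref{eq:second}. Since $\E_Pg_t=\E_Pe^{\Lambda_t}$, its derivative at $t^*$ equals that of $tR-\log\E_Pe^{\Lambda_t}$, which is zero. Its value there is $E_{\mathrm{iid}}(R)-D(Q\|P)$. So \eqref{eq:final0} rules out every $E$ slightly above $E_{\mathrm{iid}}(R)$, and Statement 3 follows.

\section{Proof of Corollary \ref{cor:bsc}}\label{app:bsc}

Let $q\in(0,\infty)$. Replace $Q_{XY}$ by a uniform input with independent noise of the same frequency. This preserves $\imath$, does not increase $D(\cdot\|P_{XY})$, and makes $J$ zero. The function $[v]^+-s[-v]^+$ equals $\max_{s\le t\le1}tv$ for $s\le1$, and $\min\{v,sv\}$ for $s>1$. By \eqref{eq:gibbs} and Lagrange duality, for $R_q<R<\log(1+\rho)$,
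\[
\Er(R)=\begin{cases}\max_{s\le t\le1}\{tR-\Lambda_t\},&s\le1,\\ \min\{R-\Lambda_1,\ sR-\Lambda_s\},&s>1,\end{cases}
\qquad\Esp(R)=\max_{t\ge s}\{tR-\Lambda_t\}.
\]
These agree exactly up to the stated $\Rcr$, and Theorem \ref{thm:main} applies.

For $q<0$, the first two bounds in \eqref{eq:phi} still hold, so the converse is unchanged. The third holds when $L\ge1/4$. Draw the codewords uniformly and independently. For each $y^n$, the summands of $L(y^n)$ that are at most $e^{-n\Delta/2}$ have total mean $1-o(1)$, uniformly in $y^n$ by symmetry. Chernoff's bound and a union bound give $\min L\ge1/4$ with probability tending to one. Lemma \ref{lem:moment} and Markov's inequality then give the same exponent as for $q=1$.

For $q=\infty$, we have $L(y^n)=\sum_A\rho^{|A|}\hat\mu(A)(-1)^{\sum_{i\in A}y_i}$. Hence $\max L\ge\E_\mu L=\sum_A\rho^{|A|}\hat\mu(A)^2$. The last sum is $e^{D_2}$ for $\mathrm{BSC}((1-\sqrt\rho)/2)$, so Statement 1 gives the converse. For achievability, use a uniformly random linear map $\mathbb F_2^k\to\mathbb F_2^n$ with $k=\lfloor nR/\log2\rfloor$. For $A\ne\emptyset$, $\hat\mu(A)\in\{0,1\}$ has mean $2^{-k}$. Therefore $\E\max L-1\le2^{-k}(1+\rho)^n$.

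\begin{thebibliography}{99}

\bibitem{Wyner} A.~D. Wyner. The common information of two dependent random variables. \emph{IEEE Trans. Inf. Theory}, 21(2):163--179, 1975.

\bibitem{HV} T.~S. Han and S.~Verd\'u. Approximation theory of output statistics. \emph{IEEE Trans. Inf. Theory}, 39(3):752--772, 1993.

\bibitem{YT} L.~Yu and V.~Y.~F. Tan. R\'enyi resolvability and its applications to the wiretap channel. \emph{IEEE Trans. Inf. Theory}, 65(3):1862--1897, 2019.

\bibitem{Yu} L.~Yu. R\'enyi resolvability, noise stability, and anti-contractivity. arXiv:2402.07660, 2024.

\bibitem{Hayashi} M.~Hayashi. Exponential decreasing rate of leaked information in universal random privacy amplification. \emph{IEEE Trans. Inf. Theory}, 57(6):3989--4001, 2011.

\bibitem{PTM} M.~B. Parizi, E.~Telatar, and N.~Merhav. Exact random coding secrecy exponents for the wiretap channel. \emph{IEEE Trans. Inf. Theory}, 63(1):509--531, 2017.

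\bibitem{YC} S.~Yagli and P.~Cuff. Exact exponent for soft covering. \emph{IEEE Trans. Inf. Theory}, 65(10):6234--6262, 2019.

\bibitem{LQZ} S.-B. Li, H.~Qiu, and X.~Zhang. Reliability functions of quantum soft covering and privacy amplification via a mixed-order R\'enyi divergence. arXiv:2607.27015, 2026.

\bibitem{CGLQ} H.-C. Cheng, L.~Gao, S.-B. Li, and H.~Qiu. Exponential analysis for trace-distance errors in quantum information theory. arXiv:2611.34468, 2026.

\bibitem{HPW} X.~He, S.~S. Pradhan, and A.~Winter. On the strong converse exponent and error exponent of the classical soft covering. arXiv:2409.18307.

\bibitem{CG} H.-C. Cheng and L.~Gao. Error exponent and strong converse for quantum soft covering. \emph{IEEE Trans. Inf. Theory}, 70(5), 2024.

\bibitem{PSW} Y.~Polyanskiy, A.~T. Suresh, and Y.~Wu. Sample complexity of population recovery. In \emph{Conference on Learning Theory}, 2017.

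\bibitem{BE} W.~Bergweiler and A.~Eremenko. Distribution of zeros of polynomials with positive coefficients. \emph{Ann. Acad. Sci. Fenn. Math.}, 40:375--383, 2015. arXiv:1409.4640.

\bibitem{Qian} L.~Qian. On the regularized Whittaker--Kotel'nikov--Shannon sampling formula. \emph{Proc. Amer. Math. Soc.}, 131:1169--1176, 2003.

\bibitem{vBE} B.~von Bahr and C.-G. Esseen. Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$. \emph{Ann. Math. Statist.}, 36:299--303, 1965.

\bibitem{Rosenthal} H.~P. Rosenthal. On the subspaces of $L^p$ ($p>2$) spanned by sequences of independent random variables. \emph{Israel J. Math.}, 8:273--303, 1970.

\bibitem{WH} S.~Watanabe and M.~Hayashi. Strong converse and second-order asymptotics of channel resolvability. arXiv:1404.5507, 2014.

\bibitem{BL} J.~Bergh and J.~L\"ofstr\"om. \emph{Interpolation Spaces: An Introduction}. Springer, 1976.

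\end{thebibliography}
\end{document}
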